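# Filling the Phase Diagram of Bubbles and Holes: Sharp Mass and Entropy Bounds for Kaluza-Klein Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which masses, tensions and entropies are carried by static sequences of Kaluza-Klein bubbles and black holes. The results cover all regular generalized Weyl black holes asymptotic to $\mathcal M^4\times T^k$ or $\mathcal M^5\times T^k$, and hence every dimension $D\ge5$. A mass and a set of tensions occur if and only if an explicit lower bound on the mass holds, and above the bound they occur for uncountably many solutions. For one circle the boundary is the branch with one black hole on one bubble, as Elvang, Harmark and Obers conjectured. That branch also maximizes the entropy, and every smaller positive entropy is attained. Within each sequence the entropy is minimized at equal temperatures. Finally, we find the sharp power law for the number of bubbles needed to reach a given mass.

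## 1 Introduction

A Kaluza-Klein bubble can hold black holes in static equilibrium. The first examples were found by Emparan and Reall [1] and by Elvang and Horowitz [2]. Elvang, Harmark and Obers [3] then wrote down the metrics for $p$ bubbles alternating with $q$ black holes in $\mathcal M^d\times S^1$, $d=4,5$. They showed that these $(p,q)$ solutions lie in the strip $1/(d-2)<n<d-2$ of the phase diagram of [4], where $\mu$ is the dimensionless mass and $n$ the relative tension.

Regularity imposes $p$ nonlinear constraints on a $(p,q)$ solution, and these were solved in [3] only for short sequences. The examples led to four conjectures and questions:

- The $(1,1)$ solution should have the least mass at given tension.
- Is the whole region above the $(1,1)$ curve filled?
- The $(1,1)$ solution should have the greatest entropy at given mass.
- Equal temperatures extremize the entropy. Is the extremum always a minimum?

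The phase diagram for several circles was also left open there.

Later work has clarified parts of the picture. Kastor, Ray and Traschen [5] derived the first law in the presence of bubbles. Bah and Heidmann [6, 7] built chains from two species of bubbles and studied long chains numerically and by approximation. For four-dimensional gravitational instantons, the logarithms of the cone angles have been recognized as the gradient of a convex function of the rod lengths. Li and Sun [8] use this for two alternating rod directions, and Andersson, Dahl and Nilsson [9], who credit Aksteiner, use it for general toric rod structures. We adapt that principle in Section 3 and do not claim it as new. To our knowledge the questions above have remained open.

We answer all of them, for sequences of any length and for any number of circles. For one circle the results are as follows.

1. The sequences fill exactly the region
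$$\mu\ge\frac{3}{\sqrt{(n+1)(2n-1)}}\quad(d=4),\qquad \mu\ge\frac4{3n-1}\quad(d=5)$$
of the strip. The boundary carries only the $(1,1)$ solution. Every other point carries uncountably many solutions.
2. The attained entropies are exactly $0<\mathfrak s\le\mathfrak s_{(1,1)}(\mu)$. For given $(p,q)$ and mass, the equal temperature solution is the unique entropy minimum.
3. Put $x=(d-2-n)/[(d-3)(1+n)]$. The mass of the equal temperature solution grows like $(p+q)^{(d-3)x^2}$. No $(p,q)$ solution exceeds this by more than a power of $\log(p+q)$.

Section 2 reviews the solutions and Section 3 treats the regularity constraints. The three results are proved in Sections 4, 5 and 6. Section 7 compares them with specific solutions, and we conclude in Section 8.

**Notation.** The asymptotics is $\mathcal M^d\times T^k$, with $d\in\{4,5\}$, $k\ge1$ and $D=d+k$. The torus is rectangular, with sides $L_a$ and volume $V$. We set
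$$\sigma=d-3,\qquad L^2=\sum_aL_a^2,\qquad L_0=\frac{4\pi}{\sqrt\sigma},\qquad C=\frac{\sigma\,\Omega_{d-2}V}{16\pi G_{\rm N}},\qquad f(y)=y\log y-y .$$

## 2 Review of generalized Weyl solutions

### 2.1 Rods and asymptotics

The metrics of [1] have the form
$$ds^2=-e^{2U_0}dt^2+\sum_{c\ne0}e^{2U_c}d\phi_c^2+e^{2\nu}(dr^2+dz^2).$$
The label $c$, which we call a *type*, runs over time ($c=0$), the circles ($c=1,\dots,k$), and the angles $\psi$ (for $d=4$) or $\psi,\chi$ (for $d=5$). The angles have period $2\pi$.

Points $z_0<\dots<z_m$ divide the $z$-axis into rods, and neighbouring rods have different types. The finite rod $j=[z_{j-1},z_j]$ has length $\ell_j$ and type $\tau_j$. The left semi-infinite rod has type $\tau_0=\psi$. The right one has type $\tau_{m+1}=\psi$ for $d=4$ and $\tau_{m+1}=\chi$ for $d=5$. We call the list of types the *pattern*, and write $\ell=z_m-z_0$.

Assign orthonormal vectors $e_c$ to the types and put $v_i=e_{\tau_{i+1}}-e_{\tau_i}$. With $\zeta_i=z-z_i$ and $R_i=(r^2+\zeta_i^2)^{1/2}$, the solution is
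$$2U_c=\sum_iv_i^c\log(R_i-\zeta_i)+2\delta_{c\psi}\log r,$$
$$\partial_r\nu=-\frac1{2r}+\frac r2\sum_c\big[(\partial_rU_c)^2-(\partial_zU_c)^2\big],\qquad \partial_z\nu=r\sum_c\partial_rU_c\,\partial_zU_c. \tag{2.1}$$

Each rod has a constant period $\Delta_j=2\pi\lim_{r\to0}re^{\nu-U_{\tau_j}}$, and $\nu$ is normalized by $\Delta_0=2\pi$. A rod of type $0$ is a horizon with temperature $T_j=1/\Delta_j$. A rod of type $a\in\{1,\dots,k\}$ is a bubble. As in [1, 3], the solution is *regular* when it has no conical singularities. This means $\Delta_j=L_a$ on each bubble of type $a$, and $\Delta_j=2\pi$ on each rod of angular type.

We show below that a regular solution has no finite rod of angular type. A circle with no bubble is a flat factor and can be dropped. We therefore define a *sequence* to be a regular solution containing every type $0,1,\dots,k$. It is *elementary* if each of these types occurs once. For $k=1$ the elementary sequence is the $(1,1)$ solution.

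Let $E_c$ be the union of the rods of type $c$, and let $x_c=|E_c|/\ell$. At large radius $\rho$,
$$g_{tt}\simeq-1+\frac{\sigma\ell x_0}{\rho^{\sigma}},\qquad g_{aa}\simeq1-\frac{\sigma\ell x_a}{\rho^\sigma}.$$
For general coefficients $g_{tt}\simeq-1+c_t/\rho^\sigma$ and $g_{aa}\simeq1+c_a/\rho^\sigma$, the mass and tensions are [10, Eqs. (3.3), (3.4)]
$$M=\frac C\sigma\Big[(d-2)c_t-\sum_ac_a\Big],\qquad L_a\mathcal T_a=\frac C\sigma\Big[c_t-(d-2)c_a-\sum_{b\ne a}c_b\Big].$$
The area element of a horizon is $(\Delta_j/2\pi)\,dz\prod_{c\neq0} d\phi_c$. Hence
$$M=C\ell(1+\sigma x_0),\qquad L_a\mathcal T_a=C\ell(1+\sigma x_a),\qquad S_j=\sigma C\Delta_j\ell_j. \tag{2.2}$$

With $S=\sum_jS_j$, we use the dimensionless quantities
$$\mu=\frac{16\pi G_{\rm N}M}{VL^\sigma},\qquad n_a=\frac{L_a\mathcal T_a}M,\qquad \mathfrak s=\frac{16\pi G_{\rm N}S}{VL^{\sigma+1}},$$
which reduce to those of [3] for $k=1$. The tensions determine the fractions $x_c$, and conversely:
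$$1+\sigma x_0=\frac{D-2}{1+\sum_bn_b},\qquad 1+\sigma x_a=\frac{(D-2)\,n_a}{1+\sum_bn_b}. \tag{2.3}$$

### 2.2 The periods

Consider the junction $z_i$, with type $a$ on its left and type $b$ on its right. Write
$$2U_a=\log(R_i+\zeta_i)+2u_a,\qquad 2U_b=\log(R_i-\zeta_i)+2u_b,\qquad e^{2\nu}=\frac{e^{2\tilde\nu}}{2R_i}.$$
The functions $u_a$, $u_b$ and the remaining potentials are smooth at the junction. Since $r\nabla\log(R_i\pm\zeta_i)$ is bounded, (2.1) shows that $\tilde\nu$ has bounded gradient there. So $\Delta_i=2\pi e^{\tilde\nu-u_a}$ and $\Delta_{i+1}=2\pi e^{\tilde\nu-u_b}$, with both evaluated at the junction. This gives
$$2\log\frac{\Delta_{i+1}}{\Delta_i}=\sum_{i'<i}v_i\cdot v_{i'}\log2(z_i-z_{i'})-\sum_{i'>i}v_i\cdot v_{i'}\log2(z_{i'}-z_i).$$
Summing over junctions, we find
$$\Delta_j=2\pi\prod_{i<j\le i'}\big[2(z_{i'}-z_i)\big]^{-v_i\cdot v_{i'}/2}. \tag{2.4}$$
For $k=1$ this reproduces the periods in [3].

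We also need an integral form of (2.4). For $y$ to the left of rod $j$ and $y'$ to its right, let
$$W=(e_{\tau(y)}-e_{\tau_j})\cdot(e_{\tau(y')}-e_{\tau_j}).$$
Thus $W=0$ if either point has type $\tau_j$. Otherwise $W=2$ for equal types and $W=1$ for different types. Define the scale-invariant number
$$K_j=\frac12\iint\frac{W\,dy\,dy'}{(y'-y)^2}\ \ge0, \tag{2.5}$$
where we omit pairs with both points on semi-infinite rods.

Expand each factor of $W$ in the jumps $v_i$, and use
$$\int_{-\Lambda}^{z_i}\!\int_{z_{i'}}^{\Lambda}\frac{dy'\,dy}{(y'-y)^2}=\log\frac\Lambda2-\log(z_{i'}-z_i)+o(1).$$
Then (2.4) becomes
$$\Delta_j=L_0\,\ell^{1/\sigma}e^{-K_j}\quad\text{(horizons and bubbles)},\qquad \Delta_j=2\pi e^{-K_j}\quad\text{(angular types)}. \tag{2.6}$$
A finite rod of angular type has at least one finite neighbour, and its two neighbours give $K_j>0$. Such a rod is therefore always conically singular, as claimed.

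## 3 Regularity as a convex problem

### 3.1 A potential for the periods

Fix a pattern whose finite rods have types $0,\dots,k$, and define
$$\mathcal G(\vec\ell\,)=-\sum_{i<i'}v_i\cdot v_{i'}\,f(z_{i'}-z_i). \tag{3.1}$$
This function is continuous for $\ell_j\ge0$. Rods of zero length can be deleted without changing it. Since $-\sum_{i<j\le i'}v_i\cdot v_{i'}=2/\sigma$, Eq. (2.4) and rescaling give
$$\Delta_j=L_0\,e^{\partial_j\mathcal G/2},\qquad \mathcal G(\lambda\vec\ell\,)=\lambda\,\mathcal G(\vec\ell\,)+\frac{2\ell}\sigma\lambda\log\lambda. \tag{3.2}$$

For a union of intervals $E$ with endpoints $y_1<y_2<\dots$, put $\epsilon_i=(-1)^i$ and
$$\Phi(E)=-\sum_{i<i'}\epsilon_i\epsilon_{i'}f(y_{i'}-y_i).$$
Separating (3.1) into components gives
$$\mathcal G=\sum_{c=0}^k\Phi(E_c)+(2-\sigma)f(\ell).$$

By direct integration, $\Phi(E)$ is the sum of $f(\text{length})$ over the intervals of $E$, plus $\iint dy\,dy'/(y'-y)$ over pairs of distinct intervals. Comparing $E$ with the single interval obtained by closing its gaps, we get
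$$\Psi(E):=\Phi(E)-f(|E|)=\iint_{y<y'\in E}\Big[\frac1{y'-y}-\frac1{|E\cap[y,y']|}\Big]dy\,dy'\ \le0. \tag{3.3}$$
Equality holds only when $E$ is an interval.

Similarly, if $A$ and $B$ partition an interval of length $\lambda$, then
$$\Phi(A)+\Phi(B)=f(\lambda)-I,\qquad I=\int_A\int_B\frac{dy\,dy'}{|y-y'|}. \tag{3.4}$$
Suppose the interval consists of $\kappa$ equal cells, each containing a fraction $x$ of $A$. Points in cells $s$ apart are within distance $\lambda(s+1)/\kappa$, so
$$I\ \ge\ 2\lambda x(1-x)\sum_{s=1}^{\kappa-1}\frac{1-s/\kappa}{s+1}\ \ge\ 2\lambda x(1-x)(\log\kappa-2). \tag{3.5}$$

**Lemma 1.** *The Hessian of $\mathcal G$ is positive definite when all $\ell_j>0$.*

*Proof.* Move the endpoints of $E$ with constant velocities $\dot y_i$. Then
$$\ddot\Phi=-\sum_{i<i'}\epsilon_i\epsilon_{i'}\frac{(\dot y_{i'}-\dot y_i)^2}{y_{i'}-y_i}.$$
It suffices to show that $\ddot\Phi\ge0$, with equality only if every interval of $E$ keeps its length.

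For real numbers $w_i$, define the integer-valued function $N(s)=\sum_{w_i>s}\epsilon_i$. It has compact support because $\sum\epsilon_i=0$. Counting the pairs separated by $s$ gives the first identity below, and the alternation of signs gives the second:
$$-\sum_{i<i'}\epsilon_i\epsilon_{i'}|w_{i'}-w_i|=\int N^2ds,\qquad -\sum_{i<i'}\epsilon_i\epsilon_{i'}(w_{i'}-w_i)=\sum_i\epsilon_iw_i=\int N\,ds .$$
For $\beta>0$, with $u_\pm=\max(\pm u,0)$, we have
$$\frac{\alpha^2}\beta=2\int_0^\infty(\alpha-\gamma\beta)_+d\gamma+2\int_{-\infty}^0(\alpha-\gamma\beta)_-d\gamma .$$
Let $N_\gamma$ be the function belonging to $w_i=\dot y_i-\gamma y_i$. Combining these formulas,
$$\ddot\Phi=\int_0^\infty\!d\gamma\int N_\gamma(N_\gamma+1)\,ds+\int_{-\infty}^0\!d\gamma\int N_\gamma(N_\gamma-1)\,ds .$$
Both integrands are non-negative, because $N_\gamma$ is an integer.

Suppose $\ddot\Phi=0$. Then, almost everywhere, $N_\gamma\in\{0,-1\}$ for $\gamma>0$ and $N_\gamma\in\{0,1\}$ for $\gamma<0$. Group the endpoints by their velocity. For small $|\gamma|$ the $w$-values of different groups do not interlace. The value of $N_\gamma$ between two groups is independent of the sign of $\gamma$, so it is zero.

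Taking $\gamma>0$ small now shows that, for each group $g$, the function $-\sum_{i\in g,\,y_i<y}\epsilon_i$ takes only the values $0$ and $1$. These functions add up to $\mathbf 1_E(y)$. Hence both ends of each interval of $E$ belong to the same group. ∎

### 3.2 Solving the constraints

**Lemma 2.** *Let $\mathcal C$ be $\{1,\dots,k\}$ or $\{0,\dots,k\}$. Prescribe positive totals $|E_c|$ for $c\in\mathcal C$, and positive lengths for all rods of other types. There is exactly one choice of positive lengths for which rods of the same type in $\mathcal C$ have the same period. It is the unique minimum of $\mathcal G$ on the closed polytope of allowed lengths, and it depends continuously on the data.*

*Proof.* By (3.2), the condition on the periods is the Lagrange condition for $\mathcal G$. By Lemma 1, it is enough to show that no rod has zero length at a minimum. Continuity then follows from compactness and uniqueness.

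Suppose a maximal string of zero-length rods sits at a point $z$, between surviving rods of types $a$ and $b$. There are two cases.

*The string contains a type $c\notin\{a,b\}$.* Transfer a length $h$ to that rod from a surviving rod of type $c$. The only new short distance in (3.1) is $h$, so $\mathcal G$ changes by
$$(1+\delta_{ab})\,h\log h+O(h).$$

*The string contains only the types $a$ and $b$.* Then $a\ne b$, and the string begins with $b,a$. Give these two rods length $h$ each, taken from the two surviving neighbours. The jump $v$ at $z$ is replaced by jumps $v,-v,v$ at $z-h,z,z+h$, where $|v|^2=2$. Their interaction with the other junctions changes by a second difference. So $\mathcal G$ changes by
$$4f(h)-2f(2h)+O(h^2)=-4h\log2+O(h^2).$$

In both cases the change is negative for small $h$. ∎

Taking $\mathcal C=\{0,\dots,k\}$ and $k=1$, we see that the equal temperature solution $(p,q)_{\mathfrak t}$ exists and is unique up to scale for every $n$ in the strip.

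## 4 The phase diagram

**Theorem 1.** *Fix the torus. A sequence with parameters $(\mu,n_1,\dots,n_k)$ exists if and only if the numbers $x_0,\dots,x_k$ in (2.3) are positive and*
$$\mu\ \ge\ \frac{1+\sigma x_0}{\sigma}\Big(\frac{L_a^2}{L^2x_a}\Big)^{\sigma/2}\qquad\text{for }a=1,\dots,k. \tag{4.1}$$
*If all $k$ inequalities are equalities, the sequences with these parameters are elementary. Otherwise there are uncountably many non-isometric sequences with these parameters.*

For a sequence, $K_j$ has the same value on all bubbles of type $a$. We call $\delta_a=K_j+\frac12\log x_a$ the *defect*. By (2.2) and (2.6),
$$L_a=L_0\ell^{1/\sigma}\sqrt{x_a}\,e^{-\delta_a},\qquad \mu=\frac{1+\sigma x_0}{\sigma}\Big(\frac{L_a^2}{L^2x_a}\Big)^{\sigma/2}e^{\sigma\delta_a}. \tag{4.2}$$
So we must show that, for given positive fractions $x_c$, the possible defects are exactly $\delta_a\ge0$. The mass is then set by an overall rescaling, and we may take $\ell=1$.

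### 4.1 The lower bound on the mass

By (2.6) and (3.2), $2\delta_a=-\sum_c\partial_j\Psi(E_c)$ for each rod $j$ of type $a$. Multiply by $\ell_j$ and sum over these rods. The resulting operator is the derivative under a uniform stretching of $E_a$.

Put $b=|E_a\cap[y,y']|$ and $h=y'-y-b$, and stretch $E_a$ by $1+s$. In (3.3) the integrand for $E_a$, including the Jacobian, becomes
$$\frac{(1+s)^2}{(1+s)b+h}-\frac{1+s}{b}.$$
For $E_c$ with $c\ne a$, the only change is $y'-y\to y'-y+sb$. Differentiating at $s=0$ gives
$$2x_a\delta_a=\iint_{y<y'\in E_a}\frac{h^2\,dy\,dy'}{b\,(y'-y)^2}+\sum_{c\ne a}\iint_{y<y'\in E_c}\frac{b\,dy\,dy'}{(y'-y)^2}. \tag{4.3}$$
Thus $\delta_a\ge0$, which proves (4.1).

Moreover, $\delta_a=0$ exactly when $E_a$ is one rod and none of the types $0,\dots,k$ occurs on both sides of it. All defects vanish exactly for the elementary sequences.

### 4.2 Filling the allowed region

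Let target defects $\bar\delta_a\ge0$ be given, and suppose $\mathcal A=\{a:\bar\delta_a>0\}$ is non-empty. Use the following pattern, from left to right:

- one rod for each circle type $a\notin\mathcal A$;
- for each $a\in\mathcal A$, a block $a\,0\,a\,0\cdots0\,a$ containing $\kappa$ horizons;
- one final horizon.

Fix numbers $\theta_1=1$ and $\theta_2,\dots,\theta_\kappa\in[1,2]$. Give the $i$th horizon in block $a$ the length $h_a\theta_i/\kappa$, where $h_a\in[h_-,h_+]$ and $2kh_+<x_0$. The final horizon takes the rest of $x_0$.

Lemma 2 supplies the bubble lengths, and the defects are continuous functions of the $h_a$. By (4.3), $\delta_a=0$ for $a\notin\mathcal A$. For $a\in\mathcal A$ we need two estimates.

**Short horizons give a small defect.** Let $h_{\rm in}$ be the total horizon length inside block $a$, and $h_{\rm left}$ the total to its left. Evaluate (2.5) on the longest bubble of the block, which has length at least $x_a/(\kappa+1)$.

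The block has length at least $x_a$. Pairs of points outside it have $W=1$, or $W=2$ if both lie on horizons. They contribute at most $\log(1/x_a)+h_{\rm left}/x_a$ to $2K_j$. Pairs involving a horizon of the block contribute at most $2h_{\rm in}(\kappa+1)/x_a$. Therefore
$$\delta_a\le\frac{h_{\rm left}+2(\kappa+1)h_{\rm in}}{2x_a}\le\frac{kh_++2(\kappa+1)h_a}{x_a}. \tag{4.4}$$

**Many horizons give a large defect.** Let $h_a=h_+$. Let $d_{i,s}$ be the length of the smallest interval containing horizons $i$ and $i+s$ of the block. This pair lies on opposite sides of $s$ bubbles, and it adds at least $(h_+/\kappa)^2d_{i,s}^{-2}$ to $K_j$ for each of them.

No point lies in more than $s+1$ of these intervals, so $\sum_id_{i,s}\le s+1$. Jensen's inequality gives $\sum_id_{i,s}^{-2}\ge(\kappa-s)^3/(s+1)^2$. Summing over the $\kappa-1$ inner bubbles, which share one value of $K_j$, we get
$$(\kappa-1)K_j\ge\frac{h_+^2}{\kappa^2}\sum_{s=1}^{\kappa-1}\frac{s(\kappa-s)^3}{(s+1)^2}\ge\frac{h_+^2\kappa}{32}\log\frac\kappa2 . \tag{4.5}$$

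Both estimates are uniform in the other blocks and in the $\theta_i$. We now choose the parameters in order.

1. Take $h_+$ so small that $kh_+/x_a<\bar\delta_a/2$ for all $a\in\mathcal A$.
2. Take $\kappa$ so large that (4.5) gives $\delta_a>\bar\delta_a$ on the face $h_a=h_+$.
3. Take $h_->0$ so small that (4.4) gives $\delta_a<\bar\delta_a$ on the face $h_a=h_-$.

The Poincaré–Miranda theorem says that a continuous map on a cube has a zero if each component has opposite signs on the corresponding pair of faces. It gives a point with $\delta_a=\bar\delta_a$ for all $a$.

This works for every choice of the $\theta_i$. By (2.2), these are ratios of the invariants $T_jS_j$, so the solutions fall into uncountably many isometry classes. Theorem 1 is proved. ∎

## 5 Entropy

For an elementary sequence, (3.2) gives $\Delta_j=L_0\ell^{1/\sigma}\sqrt{x_{\tau_j}}$, whatever the order of the rods. Hence
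$$\mu=\frac{1+\sigma x_0}{\sigma(1-x_0)^{\sigma/2}},\qquad \mathfrak s=\frac{x_0^{3/2}}{(1-x_0)^{(\sigma+1)/2}},\qquad 0<x_0<1. \tag{5.1}$$
Both functions increase with $x_0$. They define a curve $\mathfrak s_*(\mu)$ for $\mu>1/\sigma$. For every $k$ it coincides with the $(1,1)$ curve of [3].

**Theorem 2.** *Fix the torus.*

*(i) For each pattern and any positive horizon entropies $S_j$, there is exactly one sequence. Its mass is a strictly concave function of the $S_j$.*

*(ii) The pairs $(\mu,\mathfrak s)$ attained by sequences are exactly those with $\mu>1/\sigma$ and $0<\mathfrak s\le\mathfrak s_*(\mu)$. Equality holds only for elementary sequences.*

*(iii) Among the sequences with a given pattern and a given attained mass, exactly one has equal temperatures. Its entropy is strictly smaller than that of all the others.*

### 5.1 The mass as a maximum

For $\ell_j\ge0$ and $S_j\ge0$, define
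$$\mathcal E(\vec\ell;\vec S)=\sigma C\Big\{\sum_{\rm bubbles}\ell_j\log\frac{L_{\tau_j}}{L_0}+\sum_{\rm horizons}\ell_j\Big[1+\log\frac{S_j}{\sigma CL_0\ell_j}\Big]-\frac12\mathcal G(\vec\ell\,)\Big\}. \tag{5.2}$$
A horizon term is $0$ if $\ell_j=0$, and $-\infty$ if $S_j=0<\ell_j$. This function is jointly concave and upper semicontinuous. By (3.2), it tends to $-\infty$ as $\ell\to\infty$, locally uniformly in $\vec S$. So
$$M(\vec S)=\max_{\vec\ell}\ \mathcal E(\vec\ell;\vec S)$$
exists and is upper semicontinuous. It is also lower semicontinuous, as one sees by holding a maximizer fixed while varying $\vec S$. Thus it is continuous on the closed orthant.

Let all $S_j>0$. We check that every length is positive at a maximum.

- Horizon lengths are positive. Indeed, $-\ell_j\log\ell_j$ has infinite slope at $0$, while convexity bounds the increase of $\mathcal G$ by a linear term.
- Each total $|E_a|$ is positive. Otherwise, opening a rod of type $a$ to length $h$ lowers $\mathcal G$ by at least $h\log(1/h)-O(h)$, as in the first case of Lemma 2.
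- With the horizon lengths and these totals fixed, the maximizer minimizes $\mathcal G$. Lemma 2 then shows that all bubble lengths are positive.

By (3.2), the critical point equations are $\Delta_j=L_{\tau_j}$ on bubbles and $S_j=\sigma C\Delta_j\ell_j$ on horizons. Critical points are therefore precisely the sequences with entropies $\vec S$. Lemma 1 shows that there is only one.

Eq. (3.2) also gives $\sum_j\ell_j\partial_j\mathcal G=\mathcal G+2\ell/\sigma$. So the critical value is $C(\ell+\sigma|E_0|)$, which is the physical mass (2.2). Differentiating it, we recover the first law of [3, 5]:
$$\frac{\partial M}{\partial S_j}=T_j>0 .$$

A partial maximum of a jointly concave function is concave. If $M$ were affine on a segment, strict convexity of $\mathcal G$ would force the maximizers at its two ends to coincide. Their entropies $\sigma C\Delta_j\ell_j$ would then coincide as well. This proves (i).

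### 5.2 The range of entropies

Let $M_*(S)$ be the mass of an elementary sequence of entropy $S$. Consider any other pattern, with $\sum S_j=S$. Insert in (5.2) positive trial lengths that have the same totals $|E_c|$ as the elementary sequence, with horizon lengths proportional to $S_j$.

The two sums in (5.2) then take their elementary values, while $\mathcal G$ is strictly smaller by (3.3). Hence $M(\vec S)>M_*(S)$. Since $M_*$ is increasing, this is the bound in (ii).

For the converse, fix $S>0$. Take the pattern $1,\dots,k-1$ followed by $\kappa$ copies of the pair $(k,0)$.

At $\vec S=(0,\dots,0,S)$ all horizons but the last must have zero length, so $M=M_*(S)$. At $\vec S=(S/\kappa,\dots,S/\kappa)$, use trial lengths with the elementary totals and $\kappa$ equal cells. Then (3.4) and (3.5) give $M\to\infty$ as $\kappa\to\infty$.

By continuity along the segment joining these two points, every mass above $M_*(S)$ is attained with all $S_j>0$. This proves (ii).

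### 5.3 Equal temperatures minimize the entropy

Maximize (5.2) jointly over $\vec\ell$ and over the simplex $\sum S_j=S$. For given $\vec\ell$, the best choice is $S_j=S\ell_j/|E_0|$. The two sums in (5.2) then depend only on the totals $|E_c|$. These totals are positive at a maximum, as in Section 5.1. Lemma 2 with $\mathcal C=\{0,\dots,k\}$ shows that all lengths are positive and all temperatures are equal.

Conversely, by the first law, equal temperatures mean a critical point of $M$ on the simplex. By strict concavity this point is unique and is the strict maximum. Call its value $M_{\mathfrak t}(S)$. This function is continuous and strictly increasing, with $M_{\mathfrak t}(0)=M(\vec0)$.

A sequence of mass $M$ and entropy $S$ now obeys $M_{\mathfrak t}(0)<M\le M_{\mathfrak t}(S)$. So there is exactly one $S'\le S$ with $M_{\mathfrak t}(S')=M$. We have $S'=S$ only for the equal temperature sequence. This proves (iii). ∎

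In [3] it is shown that $\mathfrak s_*(\mu)$ lies below the entropy of the uniform black string. By Theorem 2, the same holds for every sequence.

## 6 Sequences with many bubbles

We now take $k=1$ and ask how long a sequence must be to reach a given point of the phase diagram. Fix $n$, and write $x=x_0$ and $m=p+q$. The constants below depend only on $n$ and $d$.

**Theorem 3.** *There are positive constants $c_1,c_2,c_3$ such that, for all $(p,q)$ with $m\ge3$, the equal temperature solution obeys*
$$c_1\,m^{\sigma x^2}\le\mu_{(p,q)_{\mathfrak t}}(n)\le c_2\,m^{\sigma x^2},$$
*and every $(p,q)$ solution obeys*
$$\mu\le c_3\,m^{\sigma x^2}(\log m)^{5\sigma/2}.$$
*For $n\le1$ the logarithmic factor can be omitted.*

Put the finite rods on $[0,1]$, with $H=E_0$ and $B=E_1$. Let $K$ be the common value of $K_j$ on the bubbles, so that $\mu=\sigma^{-1}(1+\sigma x)e^{\sigma K}$. For $z\in B$, Eq. (2.5) gives
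$$J(z)\le K\le J(z)+\frac12\log\frac1{z(1-z)},\qquad J(z)=\iint_{\substack{y<z<y'\\ y,y'\in H}}\frac{dy\,dy'}{(y'-y)^2}. \tag{6.1}$$

Introduce the one-sided averages
$$P^\pm g(z)=\omega\int_0^\infty e^{-\omega u}g(z\pm u)\,du ,$$
which depend on an inverse length $\omega$. In terms of them,
$$J=\int_0^\infty (P^-\mathbf 1_H)(P^+\mathbf 1_H)\,\frac{d\omega}\omega . \tag{6.2}$$

### 6.1 Equal temperatures

Define
$$I_\omega=\int_B(P^+\mathbf 1_H+P^-\mathbf 1_H)\,dz,\qquad J_\omega=\int_B(P^-\mathbf 1_H)(P^+\mathbf 1_H)\,dz .$$
Let $I$ be the integral in (3.4) for the sets $H$ and $B$. Then $I=\int I_\omega\,d\omega/\omega$, and (6.1) gives
$$(1-x)K=\int J_\omega\,\frac{d\omega}\omega+O(1).$$
We have $0\le J_\omega\le I_\omega\le2\min(\omega,m/\omega)$. So the ranges $\omega<1$ and $\omega>m$ contribute only $O(1)$.

For $1\le\omega\le m$, let $\iota=\mathbf 1_{[0,1]}$, and write $\mathbf 1_H=x\iota+g$ and $\mathbf 1_B=(1-x)\iota-g$. Then $\int g=0$ and $|g|\le1$.

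The operators $P^\pm$ are adjoint to each other, and $\|P^\pm\iota-\iota\|_{L^1}\le2/\omega$. Their Fourier multipliers $\omega/(\omega\mp i\xi)$ have real part equal to their squared modulus. Hence
$$\int gP^\pm g=\|P^\pm g\|_{L^2}^2=:\mathcal D_\omega .$$
Expanding, we find
$$I_\omega=2x(1-x)-2\mathcal D_\omega+O(1/\omega),$$
$$J_\omega=x^2(1-x)-2x\mathcal D_\omega+\int_B(P^-g)(P^+g)\,dz+O(1/\omega).$$
The last integral is at most $\mathcal D_\omega$ in absolute value. With $\mathcal D=\int_1^m\mathcal D_\omega\,d\omega/\omega\ge0$, this gives
$$I=2x(1-x)\log m-2\mathcal D+O(1), \tag{6.3}$$
$$(1-x)(K-x^2\log m)=(\vartheta-2x)\mathcal D+O(1),\qquad|\vartheta|\le1 . \tag{6.4}$$

By Lemma 2 and (3.4), the equal temperature solution maximizes $I$ at fixed $x$. Comparison with $\lfloor m/2\rfloor$ equal cells, using (3.5), gives $I\ge2x(1-x)\log m-O(1)$. Then (6.3) forces $\mathcal D=O(1)$, and (6.4) yields
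$$K=x^2\log m+O(1).$$
This is the first claim.

If $n\le1$, then $x\ge1/2$. In that case (6.4) gives $K\le x^2\log m+O(1)$ for every sequence, which is the last claim.

### 6.2 Arbitrary temperatures

Since (6.1) holds at every point of $B$, it suffices to find one point where it gives a good bound. Let
$$\eta=\min\Big\{\frac1{\log m},\frac{1-x}2\Big\},\qquad\lambda=\frac x{1-\eta}<1 .$$

First we use the argument of Riesz's rising sun lemma. Let $Z$ be the set of $z\in[0,1]$ with $|H\cap[z,z+u]|\le\lambda u$ for all $u>0$. Up to finitely many points, $Z\subset B$.

Consider $w(z)=\lambda z-|H\cap[0,z]|$. For each level in $[0,\lambda-x]$, the last point at which $w$ takes that level lies in $Z$. Since $w'=\lambda$ on $B$, we get $|Z|\ge(\lambda-x)/\lambda=\eta$.

Next let $\varphi^\pm(z)=\int_0^\infty\mathbf 1_H(z\pm u)\,du/u$. On $B$ we have
$$e^{\varphi^--\varphi^+}=Q(z):=\prod_{\text{horizons }[\alpha,\beta]}\frac{z-\alpha}{z-\beta}.$$
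The residues of $Q$ are positive. So, for $Y>1$, the set $\{Q>Y\}$ consists of one interval starting at each pole. Summing the roots of $Q=Y$ shows that its measure is $x/(Y-1)$. This is Boole's classical identity.

Remove from $Z$ the following three sets, each of measure at most $\eta/4$:

- the points where $Q>1+4/\eta$;
- the points within $\varrho=\eta/[8(m+1)]$ of a junction;
- the points within $\eta/8$ of $0$ or $1$.

Some point $z\in B$ remains. At this point, integration by parts and the definition of $Z$ give
$$P^+\mathbf 1_H\le\lambda,\qquad \varphi^+\le\lambda\big(1+\log(1/\varrho)\big).$$
By (6.2), $J\le\lambda\varphi^-\le\lambda\varphi^++\lambda\log(1+4/\eta)$. Hence (6.1) yields
$$K\le\lambda^2\log m+\big(\lambda^2+\lambda+\tfrac12\big)\log\frac1\eta+O(1)\le x^2\log m+\tfrac52\log\log m+O(1).$$
Theorem 3 is proved. ∎

The $(p,p)$ solutions attain every mass between $\mu_{(1,1)}(n)$ and $\mu_{(p,p)_{\mathfrak t}}(n)$. Indeed, their horizon lengths range over a connected simplex, on which the defect is continuous. By (4.4) the defect tends to zero as the inner horizons shrink.

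It follows that the least number of rods needed to reach $(\mu,n)$ is $\mu^{1/(\sigma x^2)}$ as $\mu\to\infty$, up to a power of $\log\mu$. For $d=4$ and $n=1$ the exponent in Theorem 3 is $1/4$. This is the growth that Bah and Heidmann [7] obtained by approximate methods for chains of two bubble species with equal radii.

## 7 Specific solutions

**One circle.** For $k=1$, inserting (2.3) in (4.1) gives the two bounds quoted in the introduction. They are the $(1,1)$ curves of [3].

**The $(2,1)$ solution.** Here both bubbles have length $(1-x)/2$, and the first integral in (4.3) equals $(1-x)\log(1+x)$. So $\delta_1=\frac12\log(1+x)$. For $d=4$, Eq. (4.2) then gives
$$\mu=\frac{3\sqrt3}{(n+1)\sqrt{2n-1}},$$
in agreement with [3].

**Seven dimensions.** For $\mathcal M^5\times T^2$, the class singled out in [3], the tensions fill the triangle
$$n_1+n_2<4,\qquad 4n_1>1+n_2,\qquad 4n_2>1+n_1 .$$
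The allowed masses are exactly
$$\mu\ge\frac5{L_1^2+L_2^2}\max\Big\{\frac{L_1^2}{4n_1-n_2-1},\ \frac{L_2^2}{4n_2-n_1-1}\Big\}.$$
The black tuboid between two bubbles of different types is elementary. It lies on the edge where the two bounds meet, and it has the maximal entropy
$$\mathfrak s=\Big[\tfrac23\big(\mu-\tfrac12\big)\Big]^{3/2}.$$

## 8 Conclusions

*Phase diagram.* The region occupied by bubble-black hole sequences is now known exactly, both for mass and tension and for mass and entropy. Identity (4.3) explains its boundary: splitting the horizon or a bubble into separate pieces always costs mass at fixed tension.

*Thermodynamics.* The pattern, the torus and the horizon areas determine a sequence uniquely. Since the mass is strictly concave in the entropies, thermal equilibrium between the black holes is always unstable to the exchange of heat.

*Open problems.* All our statements concern generalized Weyl solutions. They do not exclude less symmetric solutions below the bound (4.1). They also do not cover $\mathcal M^d\times S^1$ with $d\ge6$, where the Weyl ansatz is unavailable. Finally, we do not know whether the logarithm in Theorem 3 can be removed for $n>1$.

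## References

[1] R. Emparan and H. S. Reall, *Generalized Weyl solutions*, hep-th/0110258.

[2] H. Elvang and G. T. Horowitz, *When black holes meet Kaluza-Klein bubbles*, hep-th/0210303.

[3] H. Elvang, T. Harmark and N. A. Obers, *Sequences of bubbles and holes: new phases of Kaluza-Klein black holes*, hep-th/0407050.

[4] T. Harmark and N. A. Obers, *New phase diagram for black holes and strings on cylinders*, hep-th/0309116.

[5] D. Kastor, S. Ray and J. Traschen, *The thermodynamics of Kaluza-Klein black hole/bubble chains*, arXiv:0803.2019.

[6] I. Bah and P. Heidmann, *Smooth bubbling geometries without supersymmetry*, arXiv:2106.05118.

[7] I. Bah and P. Heidmann, *Bubble bag end: a bubbly resolution of curvature singularity*, arXiv:2107.13551.

[8] M. Li and S. Sun, *Compact toric Einstein four-manifolds*, arXiv:2610.10425.

[9] L. Andersson, M. Dahl and G. Nilsson, *Toric gravitational instantons with four fixed points*, arXiv:2611.05333.

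[10] T. Harmark and N. A. Obers, *General definition of gravitational tension*, hep-th/0403103.
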